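# One exponential per variable: the exact complexity of the fluted and adjacent fragments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability for the $m$-variable part of Quine's fluted fragment was known to be $\lfloor m/2\rfloor$-NExpTime-hard and, for $m\ge3$, to lie in $(m-2)$-NExpTime. We close this gap: the problem is $(m-2)$-NExpTime-complete for every $m\ge3$. We also remove one exponential from the best known upper bounds for fluted logic with counting, fluted logic with periodic counting, and the adjacent fragment with equality. Their $m$-variable parts are all $(m-2)$-NExpTime-complete as well.

## 1. Introduction

Signatures are relational. A *fluted formula of level $k$* is a Boolean combination of

- atoms whose argument sequence is a suffix of $x_1\dots x_k$, and
- formulas $\exists x_{k+1}\psi$ and $\forall x_{k+1}\psi$, where $\psi$ has level $k+1$.

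$\mathrm{FL}^m$ consists of the equality-free formulas of level $0$ that use only $x_1,\dots,x_m$. We also consider two extensions.

$\mathrm{FLPC}^m$ adds equality, threshold quantifiers $\exists^{\ge r}$, and periodic counting quantifiers. The last say that the number of witnesses lies in $\{r+ip:i\in\mathbb N\}$. Numbers are written in binary. This logic lacks the finite model property.

The *adjacent fragment* $\mathrm{AF}^m$ has ordinary quantifiers and equality. At level $k$ it allows every atom over $x_1,\dots,x_k$ in which the indices of neighbouring arguments differ by at most one.

### Previous results

In the table, $m\ge3$ and an entry $h$ means $h$-NExpTime.

| Logic | Best lower bound | Best upper bound |
|---|---|---|
| $\mathrm{FL}^m$ | $\lfloor m/2\rfloor$ [PST] | $m-2$ [PST] |
| $\mathrm{FL}^m$ with threshold counting | $\lfloor m/2\rfloor$ | $m-1$ [P] |
| $\mathrm{FLPC}^m$ | $\lfloor m/2\rfloor$ | $m-1$ [K] |
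| $\mathrm{AF}^m$ without equality | $\lfloor m/2\rfloor$ | $m-2$ [BKP1] |
| $\mathrm{AF}^m$ | $\lfloor m/2\rfloor$ | $m-1$ [BKP2] |

Pratt-Hartmann, Szwast and Tendera [PST] explicitly left the gap in the first row for $m\ge5$. An overview from July 2026 [D, Table 1] records the same bounds.

### New results

**Theorem A.** For every $m\ge3$, satisfiability and finite satisfiability for $\mathrm{FL}^m$ are $(m-2)$-NExpTime-hard. There are satisfiable $\mathrm{FL}^m$ sentences of size polynomial in $n$ all of whose models have size at least $(m-2)$-fold exponential in $n$.

**Theorem B.** For every $m\ge3$, satisfiability and finite satisfiability for $\mathrm{FLPC}^m$ are in $(m-2)$-NExpTime. Every finitely satisfiable sentence has a model of at most $(m-2)$-fold exponential size.

**Theorem C.** Every satisfiable $\mathrm{AF}^3$ sentence has a model of exponential size. For every $m\ge3$, satisfiability and finite satisfiability for $\mathrm{AF}^m$ are in $(m-2)$-NExpTime.

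Theorem A is new for $m\ge5$. Theorems B and C are new for all $m\ge3$.

**Corollary.** For every logic in the table and every $m\ge3$, satisfiability and finite satisfiability are $(m-2)$-NExpTime-complete.

### Method

Our lower-bound construction resembles Fiuk's *relational Skolemisation* for Maslov's class K [F], which breaks up nested quantifiers by recording what the rest of the formula needs to know in fresh relations on the whole current tuple.

We use fresh relations to save variables. Two numbers differ if there is a position at which their bits differ. Instead of quantifying that position, we store it in fresh relations on the current tuple. The stored position can then be checked from the left and from the right in two separate sentences. Each exponential thus costs one variable, where the construction of [PST] spends two. Iterating the certificate "position and bit" is familiar from Cole–Vishkin colour reduction [CV].

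The upper bounds share another theme with [F]: keep a few representatives for each requirement, and reassign facts on different tuples independently. Periodic counting needs an additional argument from communication complexity.

Throughout, $m\ge 3$ is fixed.

## 2. The lower bound

Fix $n\ge1$. Put $t_0=n$, $t_{j+1}=2^{t_j}$ and $[N]=\{0,\dots,N-1\}$. Write $\mathrm{bit}(v,i)$ for the $i$th binary digit of $v$.

### 2.1 Padding

Call a prenex sentence $Q_1x_1\dots Q_kx_k\,\psi$ *forward* if the arguments of each atom form a contiguous block $x_i\dots x_l$. A conjunction of forward sentences with at most $m$ variables each can be converted in polynomial time into an $\mathrm{FL}^m$ sentence satisfiable over the same domains.

To do this, as in [PST], replace each atom $R(x_i,\dots,x_l)$ with $l<k$ by a fresh atom $R'(x_i,\dots,x_k)$. If $R$ and $R'$ have arities $r$ and $s$, add for both signs
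$$\forall x_1\dots x_r\,\big(\pm R(x_1,\dots,x_r)\to\forall x_{r+1}\dots x_s\ \pm R'(x_1,\dots,x_s)\big).$$
It therefore suffices to write forward sentences. We name their variables freely.

### 2.2 Registers

A *register* $F$ has an arity $r\ge1$ and a *height* $j\ge1$. If $j=1$, it consists of $r$-ary predicates $F_0,\dots,F_{n-1}$. If $j\ge2$, it consists of two $(r+1)$-ary predicates $F^L,F^R$. For every $j$, fix a unary register $V_j$ of height $j$.

We define the following notions by induction on $j$. Every structure is *$0$-numbered*. In a $(j-1)$-numbered structure with domain $A$, a register $F$ of height $j$ *denotes* a function $f:A^r\to[t_j]$ if, for all arguments,

- when $j=1$: $\ F_i(\bar w)\iff\mathrm{bit}(f(\bar w),i)=1$;
- when $j\ge2$: $\ F^L(z,\bar w)\iff\mathrm{bit}(f(\bar w),V_{j-1}(z))=1\iff F^R(\bar w,z)$.

In that case $F$ is *well formed*, and we write $F(\bar w)$ for $f(\bar w)$. The structure is *$j$-numbered* if, in addition, $V_j$ denotes a surjection onto $[t_j]$.

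For $j\ge2$, surjectivity of $V_{j-1}$ makes the denoted function unique. Every function $A^r\to[t_j]$ is denoted under some interpretation of $F$. For unary registers, this is essentially the mirrored encoding of [PST]. We need it on tuples.

A *test* for a property of $k$-tuples consists of a quantifier-free formula $\delta(x_1,\dots,x_k)$ whose atoms use contiguous blocks, and a set $\Delta$ of forward *side sentences*. Both may use auxiliary predicates. We require:

- **Soundness.** In every expansion satisfying $\Delta$, every tuple satisfying $\delta$ has the property.
- **Exactness.** In some expansion satisfying $\Delta$, the formula $\delta$ defines the property exactly.

Every use of a test, or of a set of sentences constructed below, gets its own auxiliary predicates. Using a test includes adding its side sentences. Tests will occur only positively.

### 2.3 Testing inequality

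**Lemma 1.** Let $j\ge1$. The following hold over $(j-1)$-numbered structures.

(a) For a register $F$ of arity $r$ and height $j$, there is a set $\mathrm{WF}(F)$ of forward sentences with at most $r+j$ variables such that $F$ is well formed if and only if some expansion satisfies $\mathrm{WF}(F)$.

(b) For well-formed registers $F,G$ of height $j$ and arities $r,s\le k$, there is a test with at most $k+j-1$ variables for
$$F(u_1,\dots,u_r)\ne G(u_{k-s+1},\dots,u_k).$$

We write the formula of this test as $\langle F(\cdots)\ne G(\cdots)\rangle$. Its $k$-tuple is always the full variable sequence of the sentence in which it occurs.

*Proof.* We prove both parts by induction on $j$. For $j=1$, no sentences are needed, and the test is the disjunction saying that one of the $n$ bits differs. Let $j\ge2$ and write $V=V_{j-1}$.

(a) Take
$$\forall z\,\forall\bar w\,\forall z'\ \Big(\langle V(z)\ne V(z')\rangle\vee\big(F^L(z,\bar w)\leftrightarrow F^R(\bar w,z')\big)\Big).$$
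The test has height $j-1$ and concerns $(r+2)$-tuples, so it needs at most $r+j$ variables.

By soundness, $F^L(z,\bar w)$ and $F^R(\bar w,z')$ agree whenever $V(z)=V(z')$. Hence both are the same function of $\bar w$ and this common value, and $F$ is well formed. The converse follows from exactness.

(b) Introduce $k$-ary predicates $D,S$ and a $k$-ary register $U$ of height $j-1$. The test formula is $D(\bar u)$. The side sentences are $\mathrm{WF}(U)$ and
$$\forall z\,\forall\bar u\ \Big(D(\bar u)\to\langle V(z)\ne U(\bar u)\rangle\vee\big(F^L(z,u_1,\dots,u_r)\leftrightarrow S(\bar u)\big)\Big),\tag{1}$$
$$\forall\bar u\,\forall z\ \Big(D(\bar u)\to\langle U(\bar u)\ne V(z)\rangle\vee\big(G^R(u_{k-s+1},\dots,u_k,z)\leftrightarrow\neg S(\bar u)\big)\Big).\tag{2}$$
The set $\mathrm{WF}(U)$ needs at most $k+j-1$ variables. Each inner test compares a prefix with a suffix of a $(k+1)$-tuple at height $j-1$. So it too needs at most $k+j-1$ variables.

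For soundness, suppose $D(\bar u)$ holds. The register $U$ is well formed and $V$ is surjective, so some $z$ has $V(z)=U(\bar u)$. Both inner tests are false for this $z$. By (1) and (2), the two compared values differ at bit $U(\bar u)$.

For exactness, let $D$ hold precisely when the values differ. For each such tuple, let $U(\bar u)$ be a position where they differ, and let $S(\bar u)$ be the bit of the $F$-value there. On other tuples put $U(\bar u)=0$. Expand to satisfy $\mathrm{WF}(U)$ and to make the inner tests exact. Then (1) and (2) hold. ∎

### 2.4 Equality and increment

**Lemma 2.** Over $(j-1)$-numbered structures, for well-formed unary registers $F,G$ of height $j$, the following exist with at most $j+2$ variables:

(a) a test $\langle F(x)=G(y)\rangle$ on pairs $(x,y)$;

(b) a set $\mathrm{Inc}(F,G)$ of forward sentences that holds in some expansion if and only if $G(x)=F(x)+1\bmod t_j$ for all $x$.

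*Proof.* For $j=1$, both conditions are Boolean formulas in the bits, of size polynomial in $n$. Let $j\ge2$ and $V=V_{j-1}$.

(a) Use a fresh atom $E(x,y)$ with the side sentence
$$\forall z\,\forall x\,\forall y\,\forall z'\ \Big(E(x,y)\to\langle V(z)\ne V(z')\rangle\vee\big(F^L(z,x)\leftrightarrow G^R(y,z')\big)\Big).$$
By Lemma 1, this needs $4+(j-1)-1=j+2$ variables. Taking $z=z'$ shows that $E(x,y)$ forces all bits to agree. For exactness, interpret $E$ as equality of the values and make the inner test exact.

(b) By induction, introduce a unary register $V'$ of height $j-1$, with $\mathrm{WF}(V')$ and $\mathrm{Inc}(V,V')$.

Introduce also a predicate $Z(z)$ defining $V(z)=0$. If $V$ has height $1$, the definition is Boolean. Otherwise use $\forall z\forall y\,(Z(z)\to\neg V^R(z,y))$ and $\forall z\exists y\,(Z(z)\vee V^R(z,y))$.

Finally, introduce a unary carry register $C$ of height $j$, with $\mathrm{WF}(C)$ and
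$$\forall x\,\forall z\ \big(Z(z)\to C^R(x,z)\big),$$
$$\forall z\,\forall x\,\forall z'\ \Big(\langle V'(z)\ne V(z')\rangle\vee Z(z')\vee\big(C^R(x,z')\leftrightarrow(C^L(z,x)\wedge F^L(z,x))\big)\Big),$$
$$\forall x\,\forall z\ \big(G^R(x,z)\leftrightarrow(F^R(x,z)\oplus C^R(x,z))\big).$$
The first sentence sets carry bit $0$ to $1$. For $i+1<t_{j-1}$, the second makes carry bit $i+1$ the conjunction of carry bit $i$ and bit $i$ of $F(x)$. The third then says $G(x)=F(x)+1\bmod t_j$. Conversely, if that equation holds, the true carries and exact tests satisfy all the sentences. At most $j+1$ variables are used. ∎

For fixed heights and arities, these recursions produce a bounded number of sentences, each of size polynomial in $n$.

### 2.5 Proof of Theorem A

Put $\mathrm{Num}_0=\emptyset$. With a fresh unary register $V'_j$ of height $j$, let $\mathrm{Num}_j$ consist of
$$\mathrm{Num}_{j-1},\quad \mathrm{WF}(V_j),\quad\mathrm{WF}(V_j'),\quad\mathrm{Inc}(V_j,V'_j),\quad\forall x\exists y\,\langle V'_j(x)=V_j(y)\rangle .$$
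This uses at most $j+2$ variables.

By induction, every model of $\mathrm{Num}_j$ is $j$-numbered, because the range of $V_j$ is nonempty and closed under cyclic increment. Conversely, every set with at least $t_j$ elements carries a model: choose surjections $V_1,\dots,V_j$ and apply Lemmas 1 and 2.

Let $h=m-2$. Then $\mathrm{Num}_h$ uses at most $m$ variables, is satisfiable, and forces at least $t_h$ elements. This proves the statement about model size.

For hardness, we use torus tiling. An instance consists of a finite set of tiles, horizontal and vertical compatibility relations $\mathcal H,\mathcal V$, a word $w_0\dots w_{\ell-1}$ of tiles, and $n\ge\ell\ge1$ in unary. It asks whether $(\mathbb Z/t_h\mathbb Z)^2$ has a compatible tiling with $w_i$ at $(i,0)$. This problem is $h$-NExpTime-hard, by the standard encoding of Turing machines [BGG, §6.1].

Take $\mathrm{Num}_{h-1}$ and unary registers $X,X',Y,Y'$ of height $h$, with their WF sentences, $\mathrm{Inc}(X,X')$ and $\mathrm{Inc}(Y,Y')$. Use unary predicates $T_d$ for the tiles, and unary predicates $O_0,\dots,O_{\ell-1}$. Require that each element has exactly one tile, that $O_0$ is nonempty, and that $O_i$ implies $T_{w_i}$. Add
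$$\forall x\forall y\ \Big(\langle X(x)\ne X(y)\rangle\vee\langle Y(x)\ne Y(y)\rangle\vee\bigwedge_d(T_d(x)\leftrightarrow T_d(y))\Big),$$
$$\forall x\exists y\ \Big(\langle X'(x)=X(y)\rangle\wedge\langle Y(x)=Y(y)\rangle\wedge\bigvee_{(d,e)\in\mathcal H}(T_d(x)\wedge T_e(y))\wedge\bigwedge_{i<\ell-1}(O_i(x)\to O_{i+1}(y))\Big),$$
$$\forall x\exists y\ \Big(\langle X(x)=X(y)\rangle\wedge\langle Y'(x)=Y(y)\rangle\wedge\bigvee_{(d,e)\in\mathcal V}(T_d(x)\wedge T_e(y))\Big).$$
All these sentences, with their side sentences, use at most $h+2=m$ variables.

A tiling yields a finite model whose domain is the torus. Conversely, in any model, the last two sentences force every coordinate pair to occur. The first gives each pair a unique tile. The resulting tiling is compatible and contains $w$ horizontally, so a translate of it solves the instance. Padding completes the reduction. ∎

## 3. Fluted logic with periodic counting

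Let $\mathbb N_\infty=\mathbb N\cup\{\aleph_0\}$, and fix a period $P\ge1$. For $K\ge1$, write $x\equiv_K y$ if $x=y$, or if $x$ and $y$ are finite, both at least $K$, and congruent modulo $P$.

This relation is a congruence for addition. Its classes have the representatives $0,\dots,K+P-1,\aleph_0$. We apply it to vectors coordinatewise. For a map $f$ into a finite set, $\#f$ is the vector of its fibre sizes.

**Lemma 3.** If $x_1+\dots+x_q\equiv_{q(K+P)}y$, then $y=y_1+\dots+y_q$ for some $y_i\equiv_Kx_i$.

*Proof.* This is clear if the sum equals $y$. Otherwise both are finite and at least $q(K+P)$. Replace each $x_i$ by its representative. The new sum falls short of $y$ by a multiple of $P$. Some entry is at least $K$, and we add the shortfall to it. ∎

### 3.1 A compression lemma

The next lemma is a set-system form of the protocol of Aho, Ullman and Yannakakis [AUY].

**Lemma 4.** Let $(X_\tau)_{\tau\in C}$ be subsets of $X$, where $|C|=q\ge1$, and put $d=\lfloor\log_2q\rfloor+1$. Let $G$ be the graph on $C$ joining distinct $\sigma,\tau$ when $X_\sigma\cap X_\tau\ne\emptyset$. There is a family $\mathcal F$ of at most $(q+1)^{d^2}$ subsets of $X$ with the following property.

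For every $O\subseteq C$, the set $X$ can be partitioned into members of $\mathcal F$ so that, for each block $F$, all $\tau\in O$ with $F\cap X_\tau\neq\emptyset$ lie in one component of $G[O]$.

*Proof.* Write $X_S=\bigcup_{\tau\in S}X_\tau$. We allow empty blocks.

*Claim.* For $Y\subseteq X$ and $L\subseteq C$ with $|L|<2^e$, there is a family $\mathcal F(Y,L,e)$ of at most $(q+1)^e$ sets such that, whenever $X_S\cap X_{S'}=\emptyset$, the set $Y$ can be partitioned into members of the family, each disjoint from $X_S$ or from $X_{S'\cap L}$.

For $e=0$, take $\{Y\}$. For $e>0$, put
$$L^+_\tau=\{\sigma\in L:X_\sigma\cap X_\tau\ne\emptyset\},\qquad L^-_\tau=L\setminus L^+_\tau .$$
Call $\tau$ *light* if $|L_\tau^+|<2^{e-1}$. Otherwise call it *heavy*; then $|L^-_\tau|<2^{e-1}$.

Partition $Y$ into sets $Y_\tau\subseteq X_\tau$ for light $\tau$, and a remainder $Y_*$ disjoint from all light $X_\tau$. The family consists of $Y_*$, the members of $\mathcal F(Y_\tau,L_\tau^+,e-1)$ for light $\tau$, and the members of $\mathcal F(Y,L^-_\tau,e-1)$ for heavy $\tau$. Its size is at most $1+q(q+1)^{e-1}\le(q+1)^e$.

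If $S$ contains a heavy $\tau$, then $S'\cap L\subseteq L_\tau^-$, and we use the partition from $\mathcal F(Y,L_\tau^-,e-1)$. Otherwise $Y_*$ is disjoint from $X_S$, and we partition each $Y_\tau$ inductively. This suffices because $Y_\tau$ is disjoint from $X_{L_\tau^-}$. The claim follows.

Let $\mathcal F$ consist of all intersections of $d$ members of $\mathcal F(X,C,d)$, with repetitions allowed. Given $O$, name the components of $G[O]$ by distinct $d$-bit strings. For each bit position, apply the claim with $S$ and $S'$ the unions of the components having $0$ and $1$ there. The common refinement of these $d$ partitions is as required. ∎

Call the members of $C$ *colours*. An *assignment* on $Y\subseteq X$ is a map $f:Y\to C$ with $y\in X_{f(y)}$ for all $y$.

**Lemma 5.** In the setting of Lemma 4, let $X$ be finite and $X_0\subseteq X$. There is a set $Y$ with $X_0\subseteq Y\subseteq X$ and
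$$|Y|\le|X_0|+(K+P)^2\,2^{O(d^3)}$$
such that, for every $a\in Y$ and every assignment $f$ on $X\setminus\{a\}$, some assignment $g$ on $Y\setminus\{a\}$ has $\#g\equiv_K\#f$.

*Proof.* We use the bound of van Emde Boas and Kruyswijk [AGP, Theorem 1.1]: in a finite abelian group $H$ of exponent $P$, every sequence of length at least $P(1+\ln(|H|/P))$ has a nonempty subsequence with sum zero. In particular, length $rP^2$ suffices in $(\mathbb Z/P\mathbb Z)^r$.

Put $T=3qK+P$. We construct $Y$ in four steps.

1. Start with $Z=X_0$. While some set $(X_\sigma\cap X_\tau)\setminus Z$ is nonempty and has fewer than $q^2T$ elements, add it to $Z$. We allow $\sigma=\tau$. Each pair is used at most once, so $|Z|\le|X_0|+q^4T$. Put $X'=X\setminus Z$ and $X'_\tau=X_\tau\setminus Z$.
2. For each unordered pair with $X'_\sigma\cap X'_\tau\ne\emptyset$, again allowing $\sigma=\tau$, choose a *reservoir* $R_{\sigma\tau}$ of $T$ elements in that intersection. By step 1, the reservoirs can be chosen pairwise disjoint.
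3. Apply Lemma 4 to $X'$ and the sets $X'_\tau$, obtaining $G$ and $\mathcal F$. *Protect* all reservoir elements. For each $F\in\mathcal F$ and each $\tau$, also protect $T$ elements of $F\cap X'_\tau$, or all of them if there are fewer.
4. Apply the zero-sum bound repeatedly to the $\mathcal F$-membership vectors of the unprotected elements of $X'$, deleting a zero-sum set each time, until fewer than $|\mathcal F|P^2$ of them remain.

Let $D$ be the set of deleted elements, and put $Y=X\setminus D$. The size bound holds, and
$$|D\cap F|\equiv0\pmod P\qquad\text{for every }F\in\mathcal F.\tag{3}$$

Now fix $a$ and $f$. Let $O$ be the set of colours that $f$ uses at least $K$ times. Let $E=\{x:f(x)\notin O\}$, so $|E|<qK$. Take the partition of $X'$ that Lemma 4 gives for $O$.

*Colours outside $O$.* Consider $e\in E\cap D$, lying in the block $F$. The set $F\cap X'_{f(e)}$ contains the unprotected element $e$, so it contains at least $T$ protected elements. Choose a substitute $e'$ among them, outside $E\cup\{a\}$. Since $T\ge2qK$, all substitutes can be chosen distinct. Let $E'$ be the set of substitutes.

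Put $g(e')=f(e)$, and let $g=f$ elsewhere on $Y\setminus\{a\}$. Every colour outside $O$ now has its original count.

The colours in $O$ have lost exactly the elements of $J=(D\setminus E)\cup E'$. For each block $F$, we have $|J\cap F|=|D\cap F|$, and the $f$-colours on $J\cap F$ lie in one component of $G[O]$. By (3), the total count of each component is therefore unchanged modulo $P$.

*Colours in $O$.* Call a reservoir element *free* if it lies outside $E\cup E'\cup\{a\}$. Each reservoir has at least $K+P$ free elements. If $\sigma,\tau\in O$, a free element of $R_{\sigma\tau}$ has a colour in $O$ that is equal or adjacent to $\sigma$. Recolouring it with $\sigma$ or $\tau$ thus preserves all component totals.

If $\tau\in O$ and $X'_\tau=\emptyset$, then $\tau$ is isolated in $G$ and its fibre is unchanged. Treat every other component as follows.

- For each colour $\tau$ in it, give colour $\tau$ to the free elements of $R_{\tau\tau}$. Each count is now at least $K$, and these elements are not touched again.
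- Choose a rooted spanning tree. For each child $\sigma$ with parent $\tau$, give colour $\tau$ to the free elements of $R_{\sigma\tau}$.
- Process the non-root vertices $\sigma$, children before parents. Switch fewer than $P$ free elements of $R_{\sigma\tau}$ from the parent colour $\tau$ to $\sigma$, so that the count of $\sigma$ becomes correct modulo $P$.

The root's count is then correct modulo $P$, because the component total is. Hence $\#g\equiv_K\#f$. ∎

### 3.2 Describing models by states

This subsection is a semantic version of the variable elimination used in [PST, P, K].

First normalise the sentence. Working from the inside out, replace each quantified subformula by a fresh atom on $x_1,\dots,x_k$, where $k$ is its level, and record the defining equivalence. Shift the variables of each definition so that its last variable is $x_m$. Guess the truth values of the nullary predicates. It then suffices, over any given domain, to consider
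$$\varphi=\forall x_1\dots x_{m-1}\,\Phi,$$
where $\Phi$ is a Boolean combination of fluted atoms and formulas $Qx_m\gamma$. Here $Q$ is a counting quantifier and $\gamma$ is quantifier-free.

Let $n=|\varphi|$. Let $P$ be the product of the nonzero periods, and let $K$ exceed all thresholds and offsets $r$. We may take $K,P\le2^{O(n)}$. By the Löwenheim–Skolem theorem for $L_{\omega_1\omega}$, we need only consider countable models.

A *$k$-type* is a set of predicates of arity at most $k$, where equality counts as a binary predicate. The type $\mathrm{tp}(w)$ of a tuple $w$ consists of the predicates true of the corresponding suffixes of $w$. Write $\theta|k$ for the restriction of a type $\theta$ to arities at most $k$.

We define finite sets $C_k$ of *states* and thresholds $K_k$ by downward induction. Put $K_m=K$ and $K_k=|C_{k+1}|(K_{k+1}+P)$. Each $s\in C_k$ has a $k$-type $\theta_s$. If $k<m$, it also has a set $I_s\subseteq C_{k+1}$ and a set $\mathcal N_s\subseteq\mathbb N_\infty^{C_{k+1}}$ closed under $\equiv_{K_{k+1}}$. These describe, respectively, the permitted extensions on the left and the counts of extensions on the right.

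- $C_m$ and $C_{m-1}$ are the sets of $m$-types and $(m-1)$-types, with $\theta_s=s$.
- For $s\in C_{m-1}$, put $I_s=\{\tau\in C_m:\tau|(m-1)=s\}$. Let $\mathcal N_s$ consist of the vectors $N$ that make $\Phi$ true when its unquantified atoms are evaluated by $s$ and each $\gamma$ has $\sum_{\tau\models\gamma}N(\tau)$ witnesses.
- For $1\le k\le m-2$, a state in $C_k$ is any triple $(\theta_s,I_s,\mathcal N_s)$ in which $\mathcal N_s$ is a single $\equiv_{K_{k+1}}$-class and $\theta_\sigma|k=\theta_s$ for all $\sigma\in I_s$.

Let $2\le k\le m-1$. A vector $N\in\mathbb N_\infty^{C_k}$ *serves* $\sigma\in C_k$ if there is a matrix $M\in\mathbb N_\infty^{C_k\times C_{k+1}}$ such that

- its vector of row sums is $N$;
- its vector of column sums lies in $\mathcal N_\sigma$;
- $M(\rho,\tau)=0$ unless $\tau\in I_\rho$.

By Lemma 3, applied to each row, this depends only on the $\equiv_{K_k}$-class of $N$.

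All states in $C_{m-1}$ are *good*. For $k\le m-2$, a state $s\in C_k$ is *good* if every $\sigma\in I_s$ is good and is served by the vectors in $\mathcal N_s$.

A labelling $s:A\to C_1$ by good states is *feasible* if for every $a\in A$ there is a map $f_a:A\to C_2$ such that, for all $b\in A$,
$$f_a(b)\in I_{s(b)},\qquad \theta_{f_a(b)}\text{ contains equality}\iff a=b,\qquad\#f_a\in\mathcal N_{s(a)}.\tag{4}$$

**Lemma 6.** A nonempty countable set $A$ carries a model of $\varphi$ if and only if it has a feasible labelling.

*Proof.* Write $s(w\,\cdot)$ for the map $b\mapsto s(wb)$.

Given a model, put $s(w)=\mathrm{tp}(w)$ for tuples of length $m$ or $m-1$. For shorter nonempty tuples, put
$$s(w)=\big(\mathrm{tp}(w),\ \{s(aw):a\in A\},\ \text{the class of }\#s(w\,\cdot)\big).$$
The matrix $M(\rho,\tau)=|\{b:s(wb)=\rho,\ s(awb)=\tau\}|$ shows that $\#s(w\,\cdot)$ serves $s(aw)$. By downward induction, the states of all tuples of length less than $m$ are good. The maps $f_a=s(a\,\cdot)$ satisfy (4).

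Conversely, take a feasible labelling and put $s(ab)=f_a(b)$. We extend $s$ to longer tuples so that every $w$ of length $1\le k\le m-1$ satisfies
$$s(w)\text{ is good},\qquad s(aw)\in I_{s(w)}\text{ for all }a,\qquad\#s(w\,\cdot)\in\mathcal N_{s(w)}.\tag{5}$$
This holds for $k=1$. Suppose it holds for some $k\le m-2$. For each $a$ and each $w$ of length $k$, the state $s(aw)$ is good and is served by $\#s(w\,\cdot)$, say through $M$. Split each set $\{b:s(wb)=\rho\}$ into parts of sizes $M(\rho,\tau)$, and put $s(awb)=\tau$ on the part for $\tau$. Different pairs $(a,w)$ concern different tuples, so these choices do not conflict. This gives (5) for $k+1$.

For a $k$-ary predicate $R$ other than equality, let $R(w)$ hold if and only if $R\in\theta_{s(w)}$. By (4), (5) and induction on length, $\mathrm{tp}(w)=\theta_{s(w)}$ for all $w$. The last part of (5) for $k=m-1$ says that $\Phi$ holds everywhere. ∎

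### 3.3 Proof of Theorem B

The numbers $|C_m|$, $|C_{m-1}|$ and $K_{m-1}$ are $2^{O(n)}$. For $k\le m-2$,
$$|C_k|\le2^{n+1}\big(2(K_{k+1}+P+1)\big)^{|C_{k+1}|}.$$
Thus $|C_k|$ and $K_k$ are at most $(m-k)$-fold exponential for $k\le m-1$.

Let $Q$ be the maximum of $P$ and all $|C_k|,K_k$ with $k\ge2$. Then $Q$ is at most $(m-2)$-fold exponential in a polynomial of $n$, and so is $2^{O(\log^3Q)}$.

Take a feasible labelling $s$ of $A$. For $\tau\in C_2$, put $A_\tau=\{b:\tau\in I_{s(b)}\}$ if $\theta_\tau$ does not contain equality, and $A_\tau=\emptyset$ otherwise. We will apply Lemma 5 with colour set $C_2$ and threshold $K_2$.

**Finite $A$.** Take $X=A$ and $X_\tau=A_\tau$, and let $X_0$ be a singleton. We obtain a nonempty set $Y$ of size $2^{O(\log^3Q)}$. For $a\in Y$, replace the restriction of $f_a$ to $A\setminus\{a\}$ by the assignment from Lemma 5, and keep $f_a(a)$. This shows that the restriction of $s$ to $Y$ is feasible. By Lemma 6, $\varphi$ has a model with domain $Y$. Guessing and checking such a model decides finite satisfiability in $(m-2)$-NExpTime.

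**Infinite $A$.** Suppose $s(a)=s(a')$ and $f_a$ satisfies (4). Then $f_a$ composed with the transposition of $a$ and $a'$ satisfies (4) for $a'$. So it suffices to check (4) for one element of each label, as observed in [K].

Choose a representative of each label that occurs. Let $X$ be a finite set containing each representative $a$ and all finite fibres of its map $f_a$. Using transpositions, we may assume that for every $a\in X$, all finite fibres of $f_a$ lie in $X$.

Let $\Gamma=\{\tau:A_\tau\text{ is infinite}\}$. It contains every colour that has an infinite fibre under some $f_a$, so it is nonempty. For each $\tau\in\Gamma$, choose a label $\rho_\tau$ that occurs infinitely often and has $\tau\in I_{\rho_\tau}$. Let $X_0$ consist of the representatives of these labels.

Apply Lemma 5 with $X_\tau=X\cap A_\tau$, obtaining $Y$. Form $B$ by adding to $Y$, for each $\tau\in\Gamma$, a fresh countably infinite set $B_\tau$ labelled $\rho_\tau$. Every label of $B$ occurs in $Y$.

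For $a\in Y$, define $g_a$ on $Y$ as in the finite case, starting from the restriction of $f_a$ to $X$. On $B_\tau$, let $g_a$ be constant, with value

- $\tau$, if $f_a^{-1}(\tau)$ is infinite;
- $f_a(b)$ for some $b\in A\setminus X$ labelled $\rho_\tau$, otherwise.

In both cases, the value lies in $I_{\rho_\tau}$, its type does not contain equality, and its $f_a$-fibre is infinite. Hence $g_a$ and $f_a$ have infinite fibres at exactly the same colours. Their other counts are equivalent by Lemma 5. So the labelling of $B$ is feasible.

**The algorithm.** Guess the set $Y$ and at most $Q$ symbolic infinite blocks, together with their labels. Each block's label must occur in $Y$. Guess the maps $g_a$ for $a\in Y$, constant on each block, and check (4).

Every state, including a state in $C_1$, has a description of length polynomial in $Q$. Verify goodness recursively, guessing the serving matrices. The entries of a matrix over $C_k\times C_{k+1}$ can be replaced by their $\equiv_{K_k}$-representatives, and its row sums need only be checked up to $\equiv_{K_k}$. The recursion has depth less than $m$ and branching at most $Q$.

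The total time is $2^{O(\log^3Q)}$. The algorithm is sound by Lemma 6 and complete by the two cases above. ∎

## 4. The adjacent fragment with equality

We use three results of Bednarczyk, Kojelis and Pratt-Hartmann [BKP2], all with equality allowed.

1. An $\mathrm{AF}^3$ sentence can be converted in polynomial time into one of the form
$$\varphi=\bigwedge_i\forall x_1x_2\exists x_3\,\gamma_i\ \wedge\ \forall x_1x_2x_3\,\beta,\tag{6}$$
with $\gamma_i,\beta$ quantifier-free and adjacent, that is satisfiable over the same domains.
2. For $k\ge3$, satisfiability for $\mathrm{AF}^{k+1}$ reduces, with one exponential blow-up, to satisfiability for $\mathrm{AF}^k$.
3. The adjacent fragment has the finite model property.

Our task is to show that a satisfiable sentence (6) of length $n$ has a model of size $2^{O(n)}$.

### 4.1 Rewiring pairs

Let $C$ be a set of $q$ colours with an involution $\tau\mapsto\bar\tau$. A *colouring* of $A$ assigns a colour $\chi(a,b)$ to each ordered pair of distinct elements, with $\chi(b,a)=\overline{\chi(a,b)}$. Put $\deg_\chi(a,\tau)=|\{b\ne a:\chi(a,b)=\tau\}|$.

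The next lemma adapts the construction of Grädel, Kolaitis and Vardi [GKV]. Here an element becomes a king because it receives a rare colour. This keeps the bound polynomial in $q$.

**Lemma 7.** Let $\chi$ be a colouring of $A$, let $A_0\subseteq A$ be finite, and let $K\ge1$. There are a set $B$ with $A_0\subseteq B\subseteq A$ and
$$|B|\le(|A_0|+3q^2K)(1+qK)+3qK,$$
and a colouring $\chi'$ of $B$, such that for all $a\in B$ and $\tau\in C$:

(i) if $\deg_\chi(a,\tau)=0$, then $\deg_{\chi'}(a,\tau)=0$;

(ii) $\deg_{\chi'}(a,\tau)\ge\min(K,\deg_\chi(a,\tau))$.

*Proof.* Let $X_\tau=\{b:\deg_\chi(b,\bar\tau)>0\}$. Start with $Z=A_0$. While some $X_\tau\setminus Z$ is nonempty and has fewer than $3qK$ elements, add it to $Z$. At the end, $|Z|\le|A_0|+3q^2K$. Call the elements of $Z$ *kings*.

For all $\tau$ with $X_\tau\not\subseteq Z$ and all $i\in\mathbb Z/3\mathbb Z$, choose pairwise disjoint sets $R_{\tau,i}\subseteq X_\tau\setminus Z$ of size $K$. Let $B$ contain $Z$ and all these sets. For each king $a$ and colour $\tau$, also include $\min(K,\deg_\chi(a,\tau))$ elements $b$ with $\chi(a,b)=\tau$.

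Put the elements of $R_{\tau,i}$ in *layer* $i$, and all other non-kings of $B$ in layer $0$. Suppose $a$ is in layer $i$, $\deg_\chi(a,\tau)>0$ and $X_\tau\not\subseteq Z$. Then put $\chi'(a,b)=\tau$ and $\chi'(b,a)=\bar\tau$ for all $b\in R_{\tau,i+1}$. There are three layers and the sets are disjoint, so no pair is treated twice. All other pairs keep their colours.

Condition (i) holds because $R_{\tau,i+1}\subseteq X_\tau$. Pairs involving a king are unchanged. This gives (ii) when $a$ is a king or $X_\tau\subseteq Z$. In the remaining case, if $\deg_\chi(a,\tau)>0$, then $a$ has been given $K$ neighbours of colour $\tau$. ∎

### 4.2 Proof of Theorem C

Let $\mathfrak A$ be a model of (6). We may assume $|A|\ge2$.

For $a\ne b$, let $\chi(a,b)$ record the truth values of all atoms of $\varphi$ under the eight assignments of $x_1,x_2,x_3$ to the entries of $(a,b)$. This is a colouring with at most $2^{8n}$ colours.

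For each $b\in A$, define a colouring of $A\setminus\{b\}$ by
$$\chi_b(a,c)=\big(\chi(b,a),\ \chi(b,c),\ \text{the atoms of }\varphi\text{ true at }(a,b,c),\ \text{those true at }(c,b,a)\big).$$
It has at most $2^{18n}$ colours.

We apply Lemma 7 twice. First apply it to each $\chi_b$ with threshold $1$, starting from one element $a$ for each value of $\chi(b,a)$. This gives a set $S_b\subseteq A\setminus\{b\}$ and a colouring $\chi_b'$ of it. All the sets $S_b$ have size at most some $K=2^{O(n)}$. By (i), applied at both ends of a pair, the first two components of $\chi'_b(a,c)$ are still $\chi(b,a)$ and $\chi(b,c)$.

Then apply the lemma to $\chi$ with this threshold $K$, starting from a singleton. This gives a set $B$ of size $2^{O(n)}$ and a colouring $\chi'$.

For every $b\in B$, there is a surjection
$$h_b:B\setminus\{b\}\to S_b\qquad\text{with}\qquad\chi(b,h_b(a))=\chi'(b,a).\tag{7}$$
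Indeed, by (i), each colour $\chi'(b,a)$ is represented in $S_b$. For each $\tau$, at most $\min(K,\deg_\chi(b,\tau))$ elements $c\in S_b$ have $\chi(b,c)=\tau$. By (ii), there are enough elements of $B$ to cover them.

**The structure.** We define $\mathfrak B$ on $B$. The *support* of a fact $R(w)$ is the set of elements in the word $w$.

Facts with support of size at most one are as in $\mathfrak A$.

For each two-element set $\{a,b\}\subseteq B$, choose a pair in $\mathfrak A$ of colour $\chi'(a,b)$, and copy from it the facts with support $\{a,b\}$. By (i), this colour agrees with the one-element facts already fixed at $a$ and $b$. So $(a,b)$ has colour $\chi'(a,b)$ in $\mathfrak B$.

For each $b\in B$ and each two-element set $\{a,c\}\subseteq B\setminus\{b\}$, choose $a^*,c^*\in A\setminus\{b\}$ as follows.

- If $h_b(a)=h_b(c)$, let both be that element.
- Otherwise choose them with $\chi_b(a^*,c^*)=\chi'_b(h_b(a),h_b(c))$.

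Consider the facts with support $\{a,b,c\}$ in which $a$ and $c$ are never neighbouring arguments. Give each the truth value of its image in $\mathfrak A$ under $a\mapsto a^*$, $b\mapsto b$, $c\mapsto c^*$. In such a word, the graph of neighbouring distinct letters is the path $a$–$b$–$c$. The word therefore determines $b$ and $\{a,c\}$, so no fact is defined twice. All remaining facts are false.

For distinct $a,b,c\in B$, we now have:

$(*)$ The triple $(a,b,c)$ satisfies in $\mathfrak B$ the same atoms of $\varphi$ as $(a^*,b,c^*)$ does in $\mathfrak A$.

For atoms containing all three variables, this holds by construction. Every other adjacent atom omits $x_1$ or $x_3$; in particular, $x_1=x_3$ does not occur. For these atoms, $(*)$ follows from $\chi'(b,a)=\chi(b,a^*)$ and $\chi'(b,c)=\chi(b,c^*)$.

**The universal conjunct.** On triples of distinct elements, $\beta$ holds by $(*)$. On other triples, its value is determined by one-element facts or by a pair colour, and these occur in $\mathfrak A$.

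**The existential conjuncts.** Fix $\gamma_i$.

For a pair $(b,b)$, take a witness $c^\circ$ in $\mathfrak A$. If $c^\circ=b$, it is still a witness. Otherwise (ii) provides $c\in B$ with $\chi'(b,c)=\chi(b,c^\circ)$, and $c$ is a witness.

For a pair $(a,b)$ with $a\ne b$, put $a^\circ=h_b(a)$, and take a witness $c^\circ$ for $(a^\circ,b)$ in $\mathfrak A$. If $c^\circ\in\{a^\circ,b\}$, then by (7) the corresponding element of $\{a,b\}$ is a witness in $\mathfrak B$. Otherwise (ii) for $\chi_b'$ provides $c'\in S_b\setminus\{a^\circ\}$ with $\chi_b'(a^\circ,c')=\chi_b(a^\circ,c^\circ)$. Choose $c$ with $h_b(c)=c'$. By $(*)$, it is a witness.

Thus $\mathfrak B\models\varphi$ and $|B|=2^{O(n)}$.

To decide satisfiability, guess $B$ and the truth values of the at most $n|B|^3$ instances of atoms of $\varphi$, and check $\varphi$. This puts $\mathrm{AF}^3$ in NExpTime. For $\mathrm{AF}^m$, first apply the reduction of [BKP2] $m-3$ times, which gives $(m-2)$-NExpTime. By the finite model property, finite satisfiability is the same problem. ∎

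Every logic in the table contains $\mathrm{FL}^m$ and is contained in $\mathrm{FLPC}^m$ or $\mathrm{AF}^m$. The Corollary follows.
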